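\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{exa}{Example}[section]

\newcommand\vu{{\mathbf{u}}}
\newcommand\vv{{\mathbf{v}}}
\newcommand\vz{{\mathbf{z}}}
\newcommand{\floor}[1]{{\left\lfloor #1 \right\rfloor}}

\begin{document}

\title{A Pigeonhole Proof of the Rate Theorem for Multiply Constant-Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that multiply constant-weight codes with long
parts have the same asymptotic rate as constant-weight codes, a theorem of
Chee {\em et al.} A single left-to-right pass rearranges any word of length
$mn$ and weight $mw$ into $m$ parts of weight $w$. The rearrangement is
determined by $m$ marked positions, and the pigeonhole principle then
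compares the two code sizes. No graph theory, averaging over symmetries or
entropy estimate is needed. We also justify the passage to the limit and
examine the growth conditions that it requires.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Multiply constant-weight codes (MCWCs) arise in the design of Loop physically
unclonable functions \cite{Chee}. Their codewords are $m$ by $n$ binary
matrices with $w$ ones in every row. Constructions and bounds are given in
\cite{Chee,CKZZ,Wang}.

Every such code is a constant-weight code of length $mn$ and weight $mw$.
Chee {\em et al.} \cite[Proposition VI.3]{Chee} showed that the additional
constraint on the rows costs nothing in asymptotic rate. Tandon {\em et al.}
\cite[Section III]{Tandon} pointed out that this requires $n\to\infty$, and
gave a corrected statement that also allows $m$ to be fixed.

The proof in both papers has two steps. A theorem on homomorphisms into
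vertex transitive graphs \cite{ElRouayheb} first shows that the two optimal
code sizes differ by a factor of at most $\binom{mn}{mw}/\binom{n}{w}^m$.
The entropy asymptotics of binomial coefficients then show that this factor
is $2^{o(mn)}$. The first step may also be carried out by averaging over all
coordinate permutations, in the manner of Elias and Bassalygo, but the second
step remains. We know of no other proof.

In this paper, we replace both steps by one observation: {\em a word of
length $kn$ and weight $kw$ has $n$ consecutive symbols of weight $w$.}
Removing such symbols $m$ times turns a word into a matrix with constant row
weight, and there are at most $\binom{mn}{m}\le(en)^m$ ways in which the
removals can go. The argument cites no other result, and it never counts the
words of either space.

The ingredients have a history. Balancing a word by a discrete intermediate
value argument is the idea of Knuth \cite{Knuth}. The closest technique in
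coding theory is that of Talyansky {\em et al.} \cite{Talyansky} (see also
\cite{Nguyen}), who balance the columns of an array by recursively swapping
prefixes of its two halves and recording the swap indices. The existence of a
splitting like ours is the convex position case of the equitable subdivision
theorem for red and blue points \cite{BKS}. We recall the removal procedure
itself, for $w=1$, from a programming contest problem \cite{POI}. Our
contribution is to derive the rate theorem by sorting codewords according to
their removal times.

The paper is arranged as follows. Notation is fixed in
Section~\ref{sec:notation}. Section~\ref{sec:bounds} proves the comparison of
code sizes, which is the substance of the theorem.
Section~\ref{sec:asymp} deals with rounding and limits, which are left
implicit in \cite{Chee,Tandon}.

\section{Definitions and Notation}
\label{sec:notation}

All words are over $\mathbb F_2$ and all logarithms are to base two. The
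{\em weight} of a word is its number of ones. A set of words has
{\em distance} $d$ if any two of its members differ in at least $d$
coordinates.

A CWC$(N,d,W)$ is a set of words of length $N$ and weight $W$ that has
distance $d$. An MCWC$(m,n,d,w)$ is a set of $m$ by $n$ matrices, with every
row of weight $w$, that has distance $d$. Following \cite{Chee}, we write
$A(N,d,W)$ and $M(m,n,d,w)$ for their respective largest sizes. Throughout,
$m,n\ge1$ and $0\le w\le n$. A {\em window} of a word is a string of $n$
consecutive symbols in it.

We use one numerical estimate. For integers $1\le t\le N$, the binomial
theorem gives
\begin{equation}\label{eq:count}
\sum_{i=0}^{t}\binom Ni
\le\Big(\frac Nt\Big)^t\Big(1+\frac tN\Big)^N
\le\Big(\frac{eN}{t}\Big)^t .
\end{equation}

\section{Lower and Upper Bounds}
\label{sec:bounds}

We begin with the observation stated in the introduction.

\begin{lem}\label{lem:window}
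If $k\ge1$, then every word of length $kn$ and weight $kw$ has a window of
weight $w$.
\end{lem}

\begin{IEEEproof}
Cut the word into $k$ disjoint windows. One of them has weight at most $w$
and one has weight at least $w$. Slide the former to the latter, one position
at a time. Each move changes the weight by at most one, so the value $w$
occurs.
\end{IEEEproof}

\begin{thm}\label{thm:finite}
We have
\[
M(m,n,d,w)\le A(mn,d,mw)\le\binom{mn}{m}M(m,n,d,w).
\]
\end{thm}

\begin{IEEEproof}
The first inequality follows by reading each matrix row by row.

For the second, let $\vu$ be a word of length $mn$ and weight $mw$. Start
with an empty buffer, and at each time $i=1,2,\ldots,mn$, do the following.
\begin{quote}
Append $u_i$ to the buffer. If the buffer now ends in a window of weight $w$,
remove this window and write it down as the next row of a matrix.
\end{quote}
Let $R(\vu)$ be the set of times at which a row is written.

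The final buffer has length $kn$ and weight $kw$, where $k=m-|R(\vu)|$. It
has no window of weight $w$, since such a window would have been removed when
its last symbol arrived. Hence $k=0$ by Lemma~\ref{lem:window}. Thus
$|R(\vu)|=m$, and $\vu$ has been rearranged into an $m$ by $n$ matrix whose
rows have weight $w$.

The set $R(\vu)$ alone determines where each coordinate is written. Words
with the same set therefore undergo the same permutation, and keep their
mutual distances. So sorting a CWC$(mn,d,mw)$ by $R(\vu)$ splits it into at
most $\binom{mn}{m}$ classes, each of which is rearranged into an
MCWC$(m,n,d,w)$.
\end{IEEEproof}

\begin{exa}
Let $m=3$, $n=4$ and $w=2$. For both $\vu=111010000011$ and
$\vv=000011111010$, rows are written at times $6$, $8$ and $12$. These rows
consist of the coordinates $(3,4,5,6)$, $(1,2,7,8)$ and $(9,10,11,12)$, so
\[
\vu\mapsto\begin{pmatrix}1&0&1&0\\1&1&0&0\\0&0&1&1\end{pmatrix},
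\qquad
\vv\mapsto\begin{pmatrix}0&0&1&1\\0&0&1&1\\1&0&1&0\end{pmatrix}.
\]
The distance is eight before and after the rearrangement.
\end{exa}

By \eqref{eq:count}, we have $\binom{mn}{m}\le(en)^m$. Hence, for all $m$,
$n$, $d$ and $w$,
\begin{equation}\label{eq:gap}
0\le\frac{\log A(mn,d,mw)}{mn}-\frac{\log M(m,n,d,w)}{mn}
\le\frac{\log(en)}{n}.
\end{equation}
In other words, as $n\to\infty$, MCWCs have the same rate as constant-weight
codes of length $mn$ and weight $mw$, however $m$, $d$ and $w$ vary.

We remark that the case $d=1$ of Theorem~\ref{thm:finite} reads
$\binom{mn}{mw}/\binom nw^m\le\binom{mn}{m}$. So the factor in
\cite[Lemma VI.1]{Chee} is at least as good as ours at finite length. The
gain here is in the argument: the earlier proof reduces every distance to the
case $d=1$ and then estimates that case separately, while the proof above
treats all distances at once.

\section{Asymptotics}
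\label{sec:asymp}

In this section, we restate \eqref{eq:gap} in terms of the exponents used in
\cite{Chee}. Fix $0<\delta,\omega<1$ and set
\[
a(N):=\frac{\log A(N,\floor{\delta N},\floor{\omega N})}{N},\qquad
b(m,n):=\frac{\log M(m,n,\floor{\delta mn},\floor{\omega n})}{mn}.
\]
With $n=n(m)$ a function of $m$, these exponents are
\[
\alpha(\delta,\omega):=\limsup_{N\to\infty}a(N),\qquad
\mu(\delta,\omega):=\limsup_{m\to\infty}b(m,n(m)).
\]

Two small mismatches remain: $m\floor{\omega n}$ may differ from
$\floor{\omega mn}$, and not every length $N$ occurs as $mn$. Both are
handled by the next lemma, whose short proof is given in
Section~\ref{sec:round}.

\begin{lem}\label{lem:round}
Let $1\le N'\le N$, $0\le W\le N$ and $0\le W'\le N'$. If $t$ is a positive
integer with $2(N-N')+|W-W'|\le t\le N$, then
\[
A(N,d,W)\le(eN/t)^t\,A(N',d,W').
\]
\end{lem}

In particular, let $N\to\infty$ with $N'\le N$ and $N'/N\to1$. Apply the
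lemma with $d=\floor{\delta N}$, $W=\floor{\omega N}$,
$W'=\floor{\omega N'}$ and $t=3(N-N')+1$. Since $t=o(N)$, the factor
$(eN/t)^t$ is $2^{o(N)}$. Since also $d\ge\floor{\delta N'}$, we obtain
\begin{equation}\label{eq:near}
a(N)\le a(N')+o(1).
\end{equation}

We now have the rate theorem. Case (i) is the statement of Chee {\em et al.},
with the growth of $n$ made explicit. Cases (ii) and (iii) are the versions
of Tandon {\em et al.}

\begin{thm}[Chee {\em et al.} \cite{Chee}, Tandon {\em et al.} \cite{Tandon}]
\label{thm:rate}
For all $m$ and $n$, we have
\begin{equation}\label{eq:uniform}
|b(m,n)-a(mn)|\le\frac{2\log(en)}{n}.
\end{equation}
Furthermore, the following hold.
\begin{enumerate}
\item[(i)] If $n(m)\to\infty$ and $\limsup_{m\to\infty} n(m+1)/n(m)\le1$, then
$\mu(\delta,\omega)=\alpha(\delta,\omega)$.
\item[(ii)] For every fixed $m$, we have
$\limsup_{n\to\infty}b(m,n)=\alpha(\delta,\omega)$.
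\item[(iii)] We have $\limsup_{m,n\to\infty}b(m,n)=\alpha(\delta,\omega)$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
The weights $m\floor{\omega n}$ and $\floor{\omega mn}$ differ by less than
$m$. By Lemma~\ref{lem:round} with $N'=N=mn$ and $t=m$, passing from either
weight to the other changes $A$ by a factor of at most $(en)^m$. Together
with \eqref{eq:gap}, this gives \eqref{eq:uniform}. Hence, in each of the
three cases we may replace $b(m,n)$ by $a(mn)$, and the upper limit is at
most $\alpha(\delta,\omega)$.

For the reverse inequality, let $N_j$ be $jn(j)$, $mj$ or $j^2$ in cases (i),
(ii) or (iii) respectively. Then $N_j\to\infty$ and
$\limsup N_{j+1}/N_j\le1$. Given a large $N$, take the largest $j$ with
$N_j\le N$. As $N\to\infty$, we have $j\to\infty$, and $N_j/N\to1$ because
$N<N_{j+1}$. So \eqref{eq:near} gives $a(N)\le a(N_j)+o(1)$, and therefore
$\alpha(\delta,\omega)\le\limsup_j a(N_j)$.
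\end{IEEEproof}

\subsection{The Growth of $n$}

No condition on the function $n(m)$ is stated in \cite{Chee}, although the
proof there lets $n\to\infty$. We explain why the two conditions in (i)
appear.

The first cannot be dropped, as observed in \cite{Tandon}. If $n=2$ and
$\omega=1/2$, there are only $2^m$ matrices, so $\mu(\delta,1/2)\le1/2$. On
the other hand, choosing codewords greedily and using \eqref{eq:count} gives
$\alpha(\delta,1/2)\ge1-\delta\log(e/\delta)$, which exceeds $1/2$ for small
$\delta$.

The second condition holds for $n=\lceil\log(m+1)\rceil$ and for
$n=\lceil m^c\rceil$ with $c>0$, for instance. It is not needed for
\eqref{eq:gap} or \eqref{eq:uniform}, and serves only to keep the lengths
$mn(m)$ from missing those at which $a(N)$ approaches its upper limit.
Whether it can be dropped is a question about constant-weight codes alone.

\begin{prop}\label{prop:limit}
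We have $\mu(\delta,\omega)=\alpha(\delta,\omega)$ for every function
$n(m)\to\infty$ if and only if the sequence $a(N)$ converges.
\end{prop}

\begin{IEEEproof}
If $a(N)$ converges, the equality follows from \eqref{eq:uniform}.
Conversely, let $\ell=\liminf a(N)$. Choose $L_m\ge m^2$ with
$a(L_m)\to\ell$, and set $n(m)=\lceil L_m/m\rceil\ge m$. Then
$L_m\le mn(m)<L_m+m$, so \eqref{eq:uniform} and \eqref{eq:near} give
$\mu(\delta,\omega)\le\ell$. The equality
$\mu(\delta,\omega)=\alpha(\delta,\omega)$ now forces
$\limsup a(N)=\ell$.
\end{IEEEproof}

We do not prove that $a(N)$ converges. To our knowledge this is open, and the
arguments of \cite{Chee,Tandon} do not address it. For the same reason, we
read the limit in the statement of Tandon {\em et al.} as an upper limit,
as in their definition of $\alpha(\delta,\omega)$. Indeed, $b(1,n)=a(n)$, so
a true limit for $m=1$ would be precisely the convergence of $a(N)$.

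\subsection{Proof of Lemma \ref{lem:round}}
\label{sec:round}

We move between weights by translation, a classical device that goes back at
least to Levenshte{\u\i}n \cite{Levenshtein} (see \cite{ABCR} for a general
treatment).

Let $\vu$ belong to a CWC$(N,d,W)$. Change the ones among its last $N-N'$
coordinates to zeros. The weight now differs from $W'$ by at most
$(N-N')+|W-W'|$, so at most this many changes among the first $N'$
coordinates make it equal to $W'$. Hence, there is a word $\vz$ of weight at
most $t$ such that $\vu+\vz$ has weight $W'$ and ends in $N-N'$ zeros.

Choose one such $\vz$ for each codeword and sort the codewords by $\vz$. By
\eqref{eq:count}, there are at most $(eN/t)^t$ classes. Adding $\vz$ to its
class and deleting the last $N-N'$ coordinates preserves distances, and so
yields a CWC$(N',d,W')$. Each class thus has at most $A(N',d,W')$ members,
which proves the lemma.\hfill\IEEEQED

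\section{Conclusion}

By removing windows of weight $w$, we split every CWC$(mn,d,mw)$ explicitly
into at most $\binom{mn}{m}$ permuted MCWCs of the same distance. The
equality of the asymptotic rates follows, with a gap of at most $\log(en)/n$
that is uniform in $m$, $d$ and $w$.

Finally, Lemma~\ref{lem:window} relies on the alphabet being binary. It would
be of interest to find an equally direct rearrangement for $q$-ary words
whose parts must have a prescribed composition.

\end{document}
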